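\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\sD}{\underline{\mathcal D}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gt}{\mathfrak t}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\rF}{\mathrm F}
\newcommand{\rE}{\mathrm E}

\title{Multiple commutators and the non-solvability of $K_1$}
\author{Claude}
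\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected Chevalley group of type $\Phi$ and $E$ its elementary subgroup. The group $K_1(\Phi,R)=G(R)/E(R)$ is known to be nilpotent when the commutative ring $R$ has finite dimension. We prove that for $\Phi=\rF_4,\rE_6,\rE_7,\rE_8$ and general $R$ it need not even be solvable, and can contain a non-trivial perfect subgroup. More precisely, over a field $k$ of characteristic other than $5$ (other than $7$ for $\rE_8$), generic elements satisfy
\[
\llbracket g_1,\dots,g_m\rrbracket\notin E\big(k[G^m]\big)
\]
for every $m$ and every arrangement of brackets. For $\SL_n$, $n\ge3$ ($n\ge 4$ in characteristic $2$), we prove the same for left normed commutators. Thus the known bounds on $K_1$ have the right order of growth, and Hopkins' theorem on the homotopy nilpotency of $\mathrm{SU}(n)$ has no algebraic counterpart, even over $\mathbb C$.
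\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected Chevalley group whose root system $\Phi$ is irreducible of rank at least $2$, and let $R$ be a commutative ring with $1$. The elementary subgroup $E(R)$ is normal in $G(R)$ by theorems of Suslin and Taddei (see \cite{Tad}). The quotient is the nonstable $K_1(\Phi,R)$, written $SK_1(n,R)$ when $G=\SL_n$.

In the stable linear group every commutator is elementary, by the Whitehead lemma. In a fixed rank this fails, and two general substitutes are known. The first one \cite{HZ} applies when one entry of the commutator is elementary. We write $\llbracket\ ,\dots,\ \rrbracket$ for a multiple commutator with an arbitrary, but fixed, arrangement of brackets.

\begin{The}[Hazrat--Zhang]\label{HZ}
Let $n\ge3$, let $I_1,\dots,I_m$ be ideals of $R$, and let each $G_i$ be either $E_n(R,I_i)$ or $\GL_n(R,I_i)$. If $G_j=E_n(R,I_j)$ for some $j$, then
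\[
\llbracket G_1,\dots,G_m\rrbracket=\llbracket E_n(R,I_1),\dots,E_n(R,I_m)\rrbracket .
\]
\end{The}

The second one \cite{Bak,HV} applies when the ring has finite dimension.

\begin{The}[Bak, Hazrat--Vavilov]\label{BHV}
If $R$ has finite Bass--Serre dimension $d$, then $K_1(\Phi,R)$ is nilpotent of class at most $d+1$.
\end{The}

Stepanov \cite{Ste} obtained multirelative versions of both theorems for all Chevalley groups. Asok, Hoyois and Wendt \cite{AHW} gave a motivic approach to nilpotency for smooth algebras. Recently Voronetsky \cite{Vor} treated locally isotropic reductive groups, and identified their largest perfect subgroup with the derived group of $E(R)$, again over rings of finite dimension.

It is natural to ask whether both hypotheses can be dropped. Is there a multiple commutator, depending on $\Phi$ alone, such that
\begin{equation}\label{question}
\llbracket G(R),\dots,G(R)\rrbracket\subseteq E(R)
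\end{equation}
for all $R$? Failing this, does $E(R)$ at least contain every perfect subgroup of $G(R)$?

The negative results known to us concern nilpotency only. Van der Kallen \cite{vdK} and Bak \cite[Corollary~7.4]{Bak} showed that $SK_1(n,R)$ can be non-abelian, and of arbitrarily large class. In topology, a compact connected Lie group is homotopy nilpotent if its homology is torsion free, by Hopkins \cite{Hop}, and only then, by Rao and Yagita \cite{Rao,Yag}. The latter obstruction passes to algebraic groups by taking real or complex points (cf.\ \cite[\S7]{Yag2}). It says nothing about solvability, or about $\SL_n$ over complex algebras. For these questions topology rather suggests a positive answer: $\mathrm{SU}(n)$ is homotopy nilpotent, and Zabrodsky \cite{Zab} proved that $\mathrm{SO}(2n+1)$ is homotopy solvable.

In this paper we answer both questions in the negative. For $\Phi=\rF_4,\rE_6,\rE_7,\rE_8$ no formula of the form (\ref{question}) holds, even for smooth algebras over $\mathbb C$ (Theorem~\ref{main}). The largest derived length of $K_1(\Phi,R)$ in dimension $d$ is $\log_2d+O(1)$ (Corollary~\ref{length}), and in infinite dimension $K_1(\Phi,R)$ can contain a non-trivial perfect subgroup (Corollary~\ref{perfect}). For $\SL_n$ no left normed formula of the form (\ref{question}) holds (Theorem~\ref{main2}). In characteristic other than $2$, the largest nilpotency class of $SK_1(n,R)$ in dimension $d$ lies between $(d-n^2+1)/8$ and $d+1$, so it grows at a rate which does not decay with $n$. Our results hold over all fields except in characteristic $5$ for $\rF_4,\rE_6,\rE_7$, characteristic $7$ for $\rE_8$, and characteristic $2$ for $\SL_3$. We do not settle these cases, and we do not treat the other root systems.

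To prove the theorems we attach to each smooth variety a complex of $\FF_p$-vector spaces on which one Steenrod operation $Q$ acts. An elementary morphism to $G$ induces the trivial map of complexes. The commutator of $G$, on the other hand, is governed by the quadratic terms in the action of $Q$ on the invariants of the Weyl group. For the four exceptional groups these terms single out an object which behaves like a perfect Lie algebra, and so no iterated commutator vanishes. The primes we use are not torsion primes, so the phenomenon is invisible in topology at these primes.

Several ideas are borrowed. Detecting one Samelson product by a quadratic term of a Steenrod operation is classical; for exceptional groups see \cite{HK}. Our complex is a variant of the weight complex \cite{Bon}, and of the passage from motivic spectra to comodules in \cite{GWX,BKWX}. That motivic homotopy theory has non-nilpotent phenomena with no topological counterpart is known from the Hopf map and from the work of Andrews \cite{And}, whose periodicity corresponds to the operation we use at $p=2$.

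\section{Preliminaries}

Here we set up notation and state the published results on which the proofs rest.

\subsection{}\label{brackets}
We write $[x,y]=xyx^{-1}y^{-1}$. A \emph{bracket} of length $1$ is a single variable. If $u$ and $v$ are brackets in disjoint sets of variables, then $[u,v]$ is a bracket, whose length is the sum of their lengths. Examples are the left normed brackets $[x_1,\dots,x_m]=[[x_1,\dots,x_{m-1}],x_m]$, and the derived brackets $\delta_s$ of length $2^s$, defined by $\delta_0=x$ and $\delta_{s+1}=[\delta_s,\delta_s]$ with new variables in the second entry.

Let $k$ be a field. The projections $G^m\to G$ are the \emph{generic elements} $g_1,\dots,g_m$ of $G(k[G^m])$. A bracket $w$ of length $m$ defines a morphism $w\colon G^m\to G$, which is the element $w(g_1,\dots,g_m)$. We use the following property of $E$. If $X$ is an affine variety and $h=x_{\alpha_1}(f_1)\cdots x_{\alpha_N}(f_N)\in E(k[X])$, then $h\colon X\to G$ factors through the affine space $\mathbb A^N$.

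\subsection{}\label{modules}
Let $p$ be a prime, $q>1$ a power of $p$, $\nu=q-1$ and $\FF=\FF_p$. Put $\Lambda=\FF[Q]/(Q^p)$. A \emph{module} is a $\Lambda$-module graded by \emph{weight}, on which $Q$ raises weights by $\nu$. Tensor products are over $\FF$, with $Q$ acting by the Leibniz rule. Let $\cD$ be the derived $\infty$-category of modules. Degrees are cohomological, so $M[i]$ sits in degree $-i$. Relative tensor products are always derived.

Modules are the representations of the group scheme $\Gamma=\alpha_p\rtimes\mathbb G_m$ of substitutions
\[
x\longmapsto ax+bx^q,\qquad a\text{ invertible},\quad b^p=0 .
\]
Accordingly, $\cD$ is the category of quasi-coherent complexes on $B\Gamma$, that is, of cartesian modules over the cosimplicial ring $\FF[\Gamma^\bullet]$.

Let $\sD$ be the quotient of the bounded derived category of finite dimensional modules by the perfect complexes. It is a tensor triangulated category, equivalent to the stable module category \cite{Ric}. In it $M[-1]\cong\Omega M$, where $\Omega M$ is the kernel of a projective cover of $M$. We need the following standard facts.
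\begin{itemize}
\item[(S1)] A module is zero in $\sD$ only if it is free. An indecomposable non-free module which is a retract of a module $K$ in $\sD$ is isomorphic to a direct summand of $K$.
\item[(S2)] Let $M$ be cyclic of length $l<p$, with generator of weight $d$. Then $\Omega M$ is cyclic of length $p-l$, with generator of weight $d+l\nu$, and $\Omega^2M$ is $M$ with all weights raised by $p\nu$.
\item[(S3)] For such $M$, let $0\to K\to\widetilde M\to M\to0$ be an extension, and let $f\in\widetilde M$ lift the generator. The class $M\to K[1]$ of the extension corresponds in $\sD$, up to sign, to the map $\Omega M\to K$ sending the generator to $Q^lf$.
\end{itemize}

\subsection{}\label{invariants}
From now on $G$, $p$, $q$ are as in one of the rows below. The last column lists the degrees $d_1,\dots,d_\ell$ of the Weyl group $W$.
\[
\begin{array}{l|c|c|l}
G&p&q&\text{degrees}\\ \hline
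\SL_n,\ n\ge3&2&4&2,3,\dots,n\\
\SL_n,\ n\ge4&3&3&2,3,\dots,n\\
\rF_4&5&5&2,6,8,12\\
\rE_6&5&5&2,5,6,8,9,12\\
\rE_7&5&5&2,6,8,10,12,14,18\\
\rE_8&7&7&2,8,12,14,18,20,24,30
\end{array}
\]
Let $T\subset B$ be a split maximal torus and a Borel subgroup, and $\gt=X_*(T)\otimes\FF$. In the polynomial ring $\FF[\gt]$ linear forms have weight $1$. We let $Q$ act as the derivation with $Qx=x^q$ for every linear form $x$. Put $S=\FF[\gt]^W$. In each row $p$ is not a torsion prime of $G$, and by Demazure \cite{Dem,Dem2} the following hold.
\begin{itemize}
\item[(D1)] $S$ is a polynomial ring on generators of weights $d_1,\dots,d_\ell$.
\item[(D2)] The characteristic map $\FF[\gt]\to\CH^*(G/B)/p$ is onto. Its target has Hilbert series $(1-t)^{-\ell}\prod(1-t^{d_i})$.
\end{itemize}
For $\SL_n$ the generators are the elementary symmetric functions $c_2,\dots,c_n$. This is true also for $p=2$, since $W$ acts faithfully on $\gt$ and the $c_i$ form a system of parameters whose weights have product $|W|$.

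We also need a theorem of Springer and Lehrer \cite{Spr,LS}. Let $\zeta$ be a primitive $e$-th root of unity in characteristic zero.
\begin{itemize}
\item[(LS)] Some $u\in W$ has a $\zeta$-eigenspace $V_0$ in the reflection representation whose dimension is the number of degrees $d_i$ divisible by $e$. The stabilizer of $V_0$ in $W$ induces on $V_0$ a reflection group $W'$ whose degrees are exactly these $d_i$.
\end{itemize}

\subsection{}\label{cobordism}
In this subsection and in Sections~\ref{theory} and~\ref{generic}, $k$ is an algebraically closed field with $\chr k\ne p$. Smooth schemes are of finite type over $k$.

Let $P$ be the localization at $p$ of the periodic algebraic cobordism spectrum $\bigvee_{i\in\mathbb Z}\Sigma^{2i,i}\MGL$. It is an $E_\infty$-ring in motivic spectra \cite[\S16]{BH}. It is oriented, so it has Thom isomorphisms, Gysin sequences and a projective bundle formula. For a smooth scheme $X$ consider the mapping spectra
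\[
A^s(X)=\operatorname{map}\big(\Sigma^\infty X_+,P^{\wedge(s+1)}\big),\qquad A^s=A^s(\Spec k).
\]
They form cosimplicial $E_\infty$-rings. We use two facts.
\begin{itemize}
\item[(M1)] $\pi_iA^0=0$ for $i<0$, and $\pi_0A^0$ is the Lazard ring localized at $p$. This is a consequence of the Hopkins--Morel--Hoyois theorem \cite[\S8]{Hoy}; see also \cite{BKWX}.
\item[(M2)] As a module over any one of its factors, $P^{\wedge(s+1)}$ is a sum of copies of $P$. The simplicial scheme $\Spec\pi_0A^\bullet$ is the nerve of the groupoid of formal group laws over $\mathbb Z_{(p)}$-algebras and all their isomorphisms. The two first Chern classes of a line bundle in $\pi_0A^1(X)$ are related by the universal isomorphism. See \cite[\S6]{NSO}.
\end{itemize}
The assumption $\chr k\neq p$ is needed only for (M1) and the resulting description of $\pi_0A^\bullet$.

\section{A cohomology theory for Chevalley groups}\label{theory}

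In this section we construct our invariant and compute it on $G$.

By (M1) and (M2) the rings $A^s$ are connective. Hence there are maps of cosimplicial $E_\infty$-rings
\[
A^\bullet\longrightarrow\pi_0A^\bullet\longrightarrow\FF[\Gamma^\bullet],
\]
the second of which comes from the action of $\Gamma$ on the additive formal group law over $\FF$. Since $\Sigma^\infty X_+$ is compact, (M2) gives $A^0(X)\otimes_{A^0}A^s\simeq A^s(X)$ along each of the $s+1$ maps $A^0\to A^s$. Therefore
\[
\cF(X)=A^\bullet(X)\otimes_{A^\bullet}\FF[\Gamma^\bullet]
\]
is cartesian, and so it is a commutative algebra in $\cD$. Its underlying complex is $A^0(X)\otimes_{A^0}\FF$. Equivalences can be checked on this complex.

The contravariant functor $\cF$ is $\mathbb A^1$-invariant. Since base change is exact, it takes Nisnevich distinguished squares to cartesian squares. So it extends to a functor on motivic spaces which takes colimits to limits. Limits in $\cD$ are computed weight by weight. In particular $\cF$ is defined on the classifying space $BG$, the colimit of the nerve $G^\bullet$.

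\begin{Lem}\label{basic}
The functor $\cF$ has the following properties.
\begin{enumerate}
\item $\cF(\mathbb A^N)=\FF$, and $\cF(BT)=\FF[\gt]$ with the action of $Q$ described in \S\ref{invariants}.
\item $\cF(X)\otimes\cF(Y)\simeq\cF(X\times Y)$ for every smooth $X$ and for $Y=G$ or $Y=G/T$.
\item $\cF(G/T)$ is concentrated in degree $0$ and equals $\CH^*(G/B)/p$. The map $\cF(BT)\to\cF(G/T)$ is the characteristic map.
\item If $X'\to X$ is a $T$-torsor over a smooth scheme, then $\cF(X)\otimes_{\cF(BT)}\FF\simeq\cF(X')$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By the projective bundle formula, $\cF\big((\mathbb P^N)^\ell\big)$ is a truncated polynomial ring on $\ell$ first Chern classes. By (M2), $\Gamma$ acts on each of these by substitution, so $Qx=x^q$. Now use $BT\simeq(\mathbb P^\infty)^\ell$ (see \cite[\S4]{MV}). The limit over $N$ stabilizes in each weight. First Chern classes are additive, because the formal group law becomes additive over $\FF$.

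(2) Fix $X$. The assertion holds when $Y$ is an affine space. Let $Z$ be a smooth closed subscheme of a smooth scheme $Y$. By the Gysin sequence, if the assertion holds for two of $Z$, $Y$, $Y\setminus Z$, then it holds for the third. So it holds for $\mathbb A^a\times\mathbb G_m^b$. Removing closed Bruhat cells one at a time, we get it for $G$ and $G/B$. Finally, $G/T\to G/B$ is an $\mathbb A^1$-equivalence.

(3) The Gysin sequences for the Bruhat cells of $G/B$ split, because $\pi_{-1}A^0=0$. So $A^0(G/B)$ is a free $A^0$-module with a basis lifting the classes of the cells, and $\cF(G/B)$ is concentrated in degree $0$. The natural map from cobordism to Chow groups induces a ring homomorphism $\cF(G/B)\to\CH^*(G/B)/p$, which takes this basis to a basis. It respects first Chern classes. These generate by (D2), so weight corresponds to codimension.

(4) Suppose that $T=\mathbb G_m$, and let $\mathcal L$ be the associated line bundle. The cofibre sequence $X'_+\to X_+\to\operatorname{Th}(\mathcal L)$ maps to the universal such sequence over $B\mathbb G_m$, whose first term is contractible apart from the added base point. The reduced cohomologies of the two Thom spaces are free of rank one over $\cF(X)$ and $\cF(B\mathbb G_m)$, on compatible Thom classes. Thus the sequence for $X$ is the base change of the universal one, as required. In general, apply this to the $\ell$ factors of $T$ in turn.
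\end{proof}

By Lemma~\ref{basic}(2), $\cF(G)$ is a commutative Hopf algebra in the homotopy category of $\cD$. Let $\gm$ be the augmentation ideal of $S$, and put $L=\gm/\gm^2$. The reduced bar complex
\[
\cB=\big(\cdots\to\gm\otimes\gm\otimes\gm\to\gm\otimes\gm\to\gm\to\FF\big)
\]
is a complex of modules which represents $\FF\otimes_S\FF$. Its cohomology is an exterior algebra, with $H^{-i}(\cB)=\ext^iL$.

\begin{Prop}\label{EM}
We have $\cF(BG)=S$ and $\cF(G)\simeq\FF\otimes_S\FF\simeq\cB$. The multiplication of $G$ induces the usual coproduct
\[
\Delta[x_1|\cdots|x_i]=\sum_j[x_1|\cdots|x_j]\otimes[x_{j+1}|\cdots|x_i].
\]
These identifications are compatible with the inclusions $\SL_r\subset\SL_n$.
\end{Prop}

\begin{proof}
By (D2) and Lemma~\ref{basic}(3), there are homogeneous $u_1,\dots,u_N\in\cF(BT)$ whose images form a basis of $\cF(G/T)$. After forgetting $Q$, multiplication gives a map
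\begin{equation}\label{LH}
\bigoplus_i\cF(BG)\,u_i\longrightarrow\cF(BT).
\end{equation}
Since $G\to G/T$ is Zariski locally trivial, $BT$ is the colimit of the action groupoid $G^\bullet\times G/T$. So (\ref{LH}) is the totalization of the maps $\bigoplus_i\cF(G^s)u_i\to\cF(G^s\times G/T)$. The classes $u_i$ in the target are pulled back from $G/T$, so these maps are equivalences by Lemma~\ref{basic}(2). Hence (\ref{LH}) is an equivalence.

It follows that $\cF(BG)$ is concentrated in degree $0$, and is a subring of $\FF[\gt]$ with Hilbert series $\prod(1-t^{d_i})^{-1}$. Inner automorphisms act trivially on $BG$ up to homotopy, so this subring lies in $S$. By (D1) it equals $S$.

Consider the commutative diagram
\[
\begin{array}{ccccc}
G&\longrightarrow&G/T&\longrightarrow&\Spec k\\
\downarrow&&\downarrow&&\downarrow\\
\Spec k&\longrightarrow&BT&\longrightarrow&BG .
\end{array}
\]
The functor $\cF$ takes the right square to a pushout of commutative algebras by (\ref{LH}), and the left square to a pushout by Lemma~\ref{basic}(4). Therefore the natural map $\FF\otimes_S\FF\to\cF(G)$ is an equivalence.

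The nerve $G^\bullet$ is the \v Cech nerve of $\Spec k\to BG$. So $\cF(G^\bullet)$ receives a map from the cosimplicial algebra with terms $\FF\otimes_S\cdots\otimes_S\FF$. This map is an equivalence in cosimplicial degree one, hence in all degrees by Lemma~\ref{basic}(2). Thus the multiplication of $G$ induces the map $\FF\otimes_S\FF\to\FF\otimes_S\FF\otimes_S\FF$ which inserts the middle factor. On the bar complex this is $\Delta$. All these maps are natural in $G$.
\end{proof}

\section{Generic commutators}\label{generic}

We now compute the maps induced by brackets. Signs play no role, and we do not keep track of them.

Let $\pi\colon\cB\to L[1]$ be the chain map which sends $[x]$ to the class $\bar x$ and kills the other terms. Since $S$ is a polynomial ring, there is an extension of modules
\begin{equation}\label{atiyah}
0\longrightarrow\Sym^2L\longrightarrow\gm/\gm^3\longrightarrow L\longrightarrow0 .
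\end{equation}
Let $\alpha\colon L\to(\Sym^2L)[1]$ be its class. Define $\sigma\colon\Sym^2L\to L\otimes L$ by $\sigma(xy)=x\otimes y+y\otimes x$, and put
\[
\beta=(\sigma\circ\alpha)[1]\colon L[1]\longrightarrow L[1]\otimes L[1].
\]
For a bracket $w$ of length $m$ define $\beta_w\colon L[1]\to L[1]^{\otimes m}$ by $\beta_w=\mathrm{id}$ if $m=1$, and
\[
\beta_{[u,v]}=(\beta_u\otimes\beta_v)\circ\beta .
\]
These definitions make sense for every graded polynomial ring on which $Q$ acts as a derivation. They are natural for graded homomorphisms commuting with $Q$.

\begin{Lem}\label{commutator}
For a bracket $w$ of length $m$, the induced map $w^*\colon\cB\to\cB^{\otimes m}$ satisfies
\[
\pi^{\otimes m}\circ w^*=\pm\,\beta_w\circ\pi .
\]
\end{Lem}

\begin{proof}
Let $\kappa\colon G\times G\to G$ be the commutator. Since $[u,v]^*=(u^*\otimes v^*)\circ\kappa^*$, induction reduces the lemma to the formula $(\pi\otimes\pi)\kappa^*=\pm\beta\pi$.

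Let $C=\FF\oplus L[1]$ be the algebra in which $L[1]$ has square zero, and let $\varepsilon$ be the counit of $\cB$. The map $\varepsilon+\pi\colon\cB\to C$ is multiplicative. Indeed, the reduced part of $\cB$ lives in degrees $\le-1$, so its tensor square has no non-zero maps to $L[1]$. The two inclusions of $C$ into $C\otimes C$ thus give algebra maps $1+\pi_1$ and $1+\pi_2$ from $\cB$ to $C\otimes C$. Here $1$ is the unit for convolution.

Algebra maps form a group under convolution, and the commutator of these two is $\big((\varepsilon+\pi)\otimes(\varepsilon+\pi)\big)\kappa^*$. Any convolution product containing $\pi_1$ twice, or $\pi_2$ twice, vanishes. So the commutator equals
\[
(1+\pi_1)(1+\pi_2)(1-\pi_1)(1-\pi_2)=1+\pi_1\pi_2-\pi_2\pi_1 .
\]
Hence $(\pi\otimes\pi)\kappa^*=(1-\tau)(\pi\otimes\pi)\Delta$, where $\tau$ is the symmetry of $L[1]\otimes L[1]$. As $\tau$ carries a Koszul sign, this is the chain map
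\begin{equation}\label{chain}
[x|y]\longmapsto\pm(\bar x\otimes\bar y+\bar y\otimes\bar x)=\pm\,\sigma(\bar x\bar y).
\end{equation}

Let $K$ be the complex $\gm^2/\gm^3\to\gm/\gm^3$ in degrees $-2,-1$. There is a chain map $\cB\to K$ with $[x]\mapsto x$ and $[x|y]\mapsto\pm xy$. Its composite with the quasi-isomorphism $K\to L[1]$ is $\pi$. The projection $K\to(\Sym^2L)[2]$ represents $\pm\alpha[1]$. Therefore (\ref{chain}) equals $\pm\beta\pi$.
\end{proof}

The next three lemmas concern the exceptional groups, so $p=q$ is $5$ or $7$.

\begin{Lem}\label{quotient}
There is a surjective graded homomorphism $S\to S'$, commuting with $Q$, onto a polynomial ring
\[
S'=\FF[f_8,f_{12}]\quad(p=5),\qquad S'=\FF[f_{12},f_{18},f_{24},f_{30}]\quad(p=7),
\]
where $f_d$ has weight $d$. The polynomials $Qf_d$ have no common zero over $\overline\FF$ other than the origin. If $\gm'$ is the augmentation ideal of $S'$ and $M=\gm'/\gm'^2$, then the induced map of modules $\rho\colon L\to M$ has a section.
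\end{Lem}

\begin{proof}
Apply (LS) with $e=p-1$ and $\zeta\in\mathbb Z_p$, so that $V_0\subset X_*(T)\otimes\mathbb Q_p$. Intersect $V_0$ with $X_*(T)\otimes\mathbb Z_p$ and reduce modulo $p$. This gives a subspace $V\subset\gt$ of the same dimension, on which $W'$ acts. The degrees of $W'$ are $8,12$ if $p=5$, and $12,18,24,30$ if $p=7$. Their product $|W'|$ is prime to $p$. Hence $S'=\FF[V]^{W'}$ has the same Hilbert series as the ring of invariants of $W'$ in characteristic zero.

Restriction to $V$ commutes with $Q$ and maps $S$ into $S'$. The element $u$ acts on $V$ as a scalar of order $p-1$, so generators of $S$ whose weight is not divisible by $p-1$ restrict to zero. There remain $\dim V$ generators. Their restrictions $f_d$ are algebraically independent, because $\FF[V]$ is finite over the image of $S$. Comparing Hilbert series, we see that they generate $S'$. Since $Q$ preserves weights modulo $p-1$, the part of $L$ in weights divisible by $p-1$ is a submodule. It maps isomorphically onto $M$, which gives the section.

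As a vector field on $V\otimes\overline\FF$, $Q$ takes at a point $(v_1,v_2,\dots)$ the value $(v_1^p,v_2^p,\dots)$. Let $v\ne0$. We can prescribe the differentials of a polynomial $\varphi$ at finitely many points, and so arrange that $Q\varphi$ equals $1$ at $v$ and vanishes on the rest of the orbit $W'v$. Put $f=\sum_{\gamma\in W'}\varphi\circ\gamma$. As $Q$ commutes with $W'$, the value $(Qf)(v)$ is the order of the stabilizer of $v$, which is non-zero in $\FF$. But $f\in S'\otimes\overline\FF$, so some $Qf_d$ does not vanish at $v$. Every geometric point of $\Spec S'$ other than the origin is the image of such a $v$.
\end{proof}

The following lemma is the reason why these groups have a non-solvable $K_1$. Let $\beta'$ and $\beta'_w$ denote the maps $\beta$ and $\beta_w$ formed for $S'$.

\begin{Lem}\label{split}
The module $M$ is cyclic, of length $2$ if $p=5$ and of length $4$ if $p=7$. For every bracket $w$ of length $m$, the map $\beta'_w\colon M[1]\to M[1]^{\otimes m}$ is a split monomorphism in $\sD$.
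\end{Lem}

\begin{proof}
Composites and tensor products of split monomorphisms are split, so it suffices to treat $\beta'$. As $p$ is odd, $\sigma$ is a split monomorphism. It therefore suffices to show that $M$ is cyclic of the stated length, and that the map $\Omega M\to\Sym^2M$ of (S3) is the inclusion of a direct summand.

Let $p=5$. By weight, $Qf_8=\lambda f_{12}$ and $Qf_{12}=af_8^2$. By Lemma~\ref{quotient} both $\lambda$ and $a$ are non-zero. So $M$ is cyclic of length $2$, and $Q^2f_8$ is a non-zero multiple of $f_8^2$. The module $\Sym^2M$ is cyclic of length $3$, generated by $f_8^2$. By (S2), $\Omega M$ has length $3$ as well. Hence $\Omega M\to\Sym^2M$ is an isomorphism.

Let $p=7$. The polynomials $Qf_{12},Qf_{18},Qf_{24},Qf_{30}$ have weights $18,24,30,36$, and their only common zero is the origin. Three polynomials in four variables cannot have an isolated common zero, so $Qf_{12}$ is a non-zero multiple of $f_{18}$. On the $f_{24}$-axis only $Qf_{18}$ can be non-zero, so $Qf_{18}$ involves the monomial $f_{24}$. In the same way, $Qf_{24}$ involves the monomial $f_{30}$. Thus the elements $y_i=Q^if_{12}$, $0\le i\le3$, generate $S'$, and $M$ is cyclic of length $4$. By weight,
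\[
Qy_3=z+c\,y_0^3,\qquad z=a\,y_0y_2+b\,y_1^2,
\]
with $a,b,c\in\FF$. Looking at the $y_0$-axis, we see that $c\ne0$. The relation $Q^7y_0=0$ gives
\begin{equation}\label{seven}
Q^3z=-c\,Q^3(y_0^3)=-c\,\big(3y_0^2y_3+18y_0y_1y_2+6y_1^3\big)\ne0
\end{equation}
in $S'$. In particular $(a,b)\ne(0,0)$.

Now compute in $\Sym^2M=\gm'^2/\gm'^3$, using $Qy_3=0$ in $M$. Here $Q^3z=0$ by (\ref{seven}), while
\[
Q^2z=2(a+b)\,y_1y_3+(a+2b)\,y_2^2\ne0,\qquad Q^6(y_0^2)=20\,y_3^2\ne0 .
\]
So $\Lambda z$ and $\Lambda y_0^2$ have lengths $3$ and $7$. Their socles lie in different weights, and $\dim\Sym^2M=10$. Hence $\Sym^2M=\Lambda z\oplus\Lambda y_0^2$. The module $\Omega M$ has length $3$ and its generator maps to $z$. So it maps isomorphically onto the summand $\Lambda z$.
\end{proof}

\begin{Lem}\label{nonzero}
The map $\rho\pi\colon\cB\to M[1]$ is non-zero in $\sD$.
\end{Lem}

\begin{proof}
Let the integer $a$ be a primitive root modulo $p$. The morphism $g\mapsto g^a$ of $G$ induces an algebra endomorphism $\psi$ of $\cB$. The elements of $H^{-1}(\cB)$ are primitive for degree reasons, so $\psi$ acts on them by $a$. Hence it acts on $H^{-i}(\cB)=\ext^iL$ by $a^i$.

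The endomorphism ring of $\cB$ is finite dimensional, and idempotents split in the bounded derived category. So the generalized eigenspace of $\psi$ for the eigenvalue $a$ is a direct summand $\cB_1$ of $\cB$. Its cohomology consists of the $\ext^iL$ with $i\equiv1\pmod{p-1}$. As $\ell<2p-1$, only $i=1$ and $i=p$ occur. Thus there is a triangle
\[
\cB_1\xrightarrow{\ \pi\ }L[1]\longrightarrow(\ext^pL)[p+1]\longrightarrow\cB_1[1].
\]

Suppose that $\rho\pi=0$ in $\sD$. Then $\rho[1]$ factors through $(\ext^pL)[p+1]$. Since $\rho$ has a section, $\Omega^pM\cong M[-p]$ is a retract of $\ext^pL$ in $\sD$. By (S1) it is a direct summand of the module $\ext^pL$.

We compare weights, using (S2). If $p=5$, then $\Omega M$ has weights $16,20,24$, so $\Omega^5M$ has weights $56,60,64$. But in all three types the weights of $\ext^5L$ are at most $8+10+12+14+18=62$. If $p=7$, then $\Omega M$ has weights $36,42,48$, so $\Omega^7M$ has weights $162,168,174$. But the weights of $\ext^7L$ are at most $126$. In both cases we have a contradiction.
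\end{proof}

We turn to $G=\SL_n$. Put $r=3$ if $p=2$, and $r=4$ if $p=3$.

\begin{Lem}\label{linear}
There are maps of modules $\rho_M\colon L\to M$ and $\rho_N\colon L\to N$, with $M$ not free, and a map $\theta\colon\FF\to N[1]$ which is invertible in $\sD$, such that
\begin{enumerate}
\item $(\rho_M\otimes\rho_N)\circ\beta=\pm(1\otimes\theta)\circ\rho_M$ as maps $L[1]\to M[1]\otimes N[1]$;
\item $\rho_M\pi\colon\cB\to M[1]$ has a section in $\cD$;
\item $\rho_N$ factors through the restriction from $L$ to the corresponding module for $\SL_r$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $c_i=0$ for $i>n$, and let $s_i$ be the $i$-th power sum. The polynomial $Qc_i$ is the monomial symmetric function of type $(q,1,\dots,1)$ with $i$ parts. The usual telescoping computation gives
\[
Qc_i=s_\nu c_i-s_{\nu-1}c_{i+1}+\dots+(-1)^{\nu-1}s_1c_{i+\nu-1}+(-1)^\nu(i+\nu)c_{i+\nu}.
\]
Here $s_1=0$. If $p=2$, then $\nu=3$, $s_2=0$ and $s_3=c_3$. If $p=3$, then $\nu=2$ and $s_2=c_2$. In both cases
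\begin{equation}\label{wu}
Qc_i=c_\nu c_i+(i+\nu)\,c_{i+\nu}.
\end{equation}

Let $j$ be the largest multiple of $p$ with $j\le n$. Let $M\subset L$ be the span of $c_j$ and $c_{j+\nu}$; the latter is zero unless $p=3$ and $n=j+2$. Then $0<\dim M<p$, so $M$ is not free. Let $N\subset L$ be the span of $c_3$ if $p=2$, and of $c_2,c_4$ if $p=3$. By (\ref{wu}), $M$ and $N$ are submodules, and so is the span of the remaining $c_i$. Let $\rho_M$ and $\rho_N$ be the projections for this direct sum decomposition of $L$. Then (3) is clear.

Let $U=\FF u\oplus N$, where $u$ has weight $0$ and $Qu=c_\nu$. This module is free of rank one. So the class $\theta$ of the extension $0\to N\to U\to\FF\to0$ is invertible in $\sD$. Define a linear map $\gm/\gm^3\to M\otimes U$ by $c_i\mapsto\rho_M(c_i)\otimes u$, and by $(\rho_M\otimes\rho_N)\sigma$ on $\Sym^2L$. It sends $c_\nu c_i$ to $\rho_M(c_i)\otimes c_\nu$, so it commutes with $Q$ by (\ref{wu}). It is therefore a morphism from the extension (\ref{atiyah}) to the extension
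\[
0\longrightarrow M\otimes N\longrightarrow M\otimes U\longrightarrow M\longrightarrow0 .
\]
This proves (1).

Let $S_1\subset S$ be the polynomial ring on those $c_i$ which span $M$ and $N$. By (\ref{wu}), $Q$ preserves $S_1$, and also preserves the degree in the variables spanning $M$. Let $S_0$ be the quotient of $S_1$ by these variables. Then $\FF\otimes_{S_1}S_0$ has an extra grading by this degree. Its cohomology in degree $-i$ is $\ext^iM$, and has extra degree $i$. So its summand of extra degree one is $M[1]$. The composite
\[
M[1]\longrightarrow\FF\otimes_{S_1}S_0\longrightarrow\FF\otimes_S\FF\xrightarrow{\ \pi\ }L[1]
\]
induces on $H^{-1}$ the inclusion of $M$ in $L$. This proves (2).
\end{proof}

\section{Main results}

We can now put the pieces together. In this section $k$ is again an arbitrary field. We begin with the exceptional groups and arbitrary brackets.

\begin{The}\label{main}
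Let $G$ be of type $\rF_4$, $\rE_6$ or $\rE_7$ with $\chr k\ne5$, or of type $\rE_8$ with $\chr k\neq7$. Then for every $m\ge1$ and every bracket $w$ of length $m$,
\[
w(g_1,\dots,g_m)\notin E\big(k[G^m]\big).
\]
\end{The}

\begin{proof}
An elementary element stays elementary under a field extension, so we may assume that $k$ is algebraically closed. Suppose that $w(g_1,\dots,g_m)$ is elementary. By \S\ref{brackets} and Lemma~\ref{basic}(1), $w^*$ factors through the unit $\FF\to\cB^{\otimes m}$. The map $\pi^{\otimes m}$ kills the unit. So $\beta_w\pi=0$ by Lemma~\ref{commutator}.

By naturality for the homomorphism $S\to S'$ of Lemma~\ref{quotient},
\[
\beta'_w\circ\rho\pi=\rho^{\otimes m}\circ\beta_w\pi=0 .
\]
By Lemma~\ref{split}, $\beta'_w$ is a split monomorphism in $\sD$. Hence $\rho\pi=0$ in $\sD$, contrary to Lemma~\ref{nonzero}.
\end{proof}

Let $I_i$ be the ideal of $R=k[G^m]$ defined by $g_i=1$. Then $g_i$ lies in the congruence subgroup $G(R,I_i)$. So for every arrangement of brackets
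\[
\llbracket G(R,I_1),\dots,G(R,I_m)\rrbracket\not\subseteq E(R).
\]
In these types, therefore, the elementary entry in a formula like that of Theorem~\ref{HZ} cannot be dispensed with, however long the commutator and wherever the brackets are placed.

\begin{Cor}\label{length}
Let $G$ and $k$ be as in Theorem~\ref{main}, and let $d\ge\dim G$. The largest derived length $\lambda(d)$ of $K_1(\Phi,R)$, over all smooth affine $k$-algebras $R$ of dimension at most $d$, satisfies
\[
\big\lfloor\log_2(d/\dim G)\big\rfloor+1\ \le\ \lambda(d)\ \le\ \big\lfloor\log_2(d+1)\big\rfloor+1 .
\]
\end{Cor}

\begin{proof}
A nilpotent group of class $c\ge1$ has derived length at most $\lfloor\log_2c\rfloor+1$. So the upper bound follows from Theorem~\ref{BHV}. For the lower bound, take the largest $s$ with $2^s\dim G\le d$, and let $R=k[G^{2^s}]$. By Theorem~\ref{main} for the bracket $\delta_s$, the $s$-th derived subgroup of $K_1(\Phi,R)$ is non-trivial.
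\end{proof}

Passing to a limit, we see that $E(R)$ is not in general the largest perfect subgroup of $G(R)$.

\begin{Cor}\label{perfect}
Let $G$ and $k$ be as in Theorem~\ref{main}. There is a commutative $k$-algebra $R$ such that $G(R)$ has a perfect subgroup not contained in $E(R)$. In particular $K_1(\Phi,R)$ contains a non-trivial perfect subgroup, and the derived series of $G(R)$ never reaches $E(R)$, even when continued transfinitely.
\end{Cor}

\begin{proof}
Let $R_s=k[G^{2^s}]$, and index its generic elements $g_v$ by the binary words $v$ of length $s$. There is a unique $k$-algebra homomorphism $R_s\to R_{s+1}$ which takes each $g_v$ to $[g_{v0},g_{v1}]$. Put $R=\varinjlim R_s$. The subgroup of $G(R)$ generated by all the $g_v$ is perfect, since each generator is a commutator of two others.

Suppose that $g_\varnothing\in E(R)$. As $G$ and $E$ commute with direct limits, the image of $g_\varnothing$ in $G(R_s)$ is elementary for some $s$. This image is the value of $\delta_s$ on the generic elements, which contradicts Theorem~\ref{main}.
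\end{proof}

We finish with the special linear group. All entries of the commutator but the first can be taken in a small corner.

\begin{The}\label{main2}
Put $r=3$ if $\chr k\ne2$, and $r=4$ if $\chr k=2$. Let $n\ge r$, $m\ge1$ and $R=k[\SL_n\times\SL_r^m]$. Let $g\in\SL_n(R)$ and $h_1,\dots,h_m\in\SL_r(R)\subseteq\SL_n(R)$ be the generic matrices. Then
\[
[g,h_1,\dots,h_m]\notin E_n(R).
\]
\end{The}

\begin{proof}
We may assume that $k$ is algebraically closed. Take $p=2$ if $\chr k\neq2$, and $p=3$ otherwise. Let $w_m$ be the left normed bracket of length $m+1$, so that $\beta_{w_m}=(\beta_{w_{m-1}}\otimes1)\beta$. Induction on $m$ and Lemma~\ref{linear}(1) give
\begin{equation}\label{iterate}
(\rho_M\otimes\rho_N^{\otimes m})\circ\beta_{w_m}=\pm(1\otimes\theta^{\otimes m})\circ\rho_M .
\end{equation}

Suppose that $[g,h_1,\dots,h_m]$ is elementary. Then the map which it induces on $\cF$ factors through the unit. Compose this map with $\pi$ in each of the $m+1$ tensor factors. By Proposition~\ref{EM} and Lemma~\ref{commutator} we obtain
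\[
(1\otimes\mathrm{res}^{\otimes m})\circ\beta_{w_m}\pi=0,
\]
where $\mathrm{res}$ is the restriction of $L$ to $\SL_r$. By Lemma~\ref{linear}(3) and (\ref{iterate}), $(1\otimes\theta^{\otimes m})\rho_M\pi=0$. But $\theta$ is invertible in $\sD$, and $\rho_M\pi$ has a section by Lemma~\ref{linear}(2). So $M$ is zero in $\sD$. This contradicts (S1), as $M$ is not free.
\end{proof}

\begin{Cor}\label{class}
Let $k$, $r$, $n$ be as in Theorem~\ref{main2}. The largest nilpotency class $c(d)$ of $SK_1(n,R)$, over all smooth affine $k$-algebras $R$ of dimension at most $d$, satisfies
\[
\frac{d-n^2+1}{r^2-1}\ \le\ c(d)\ \le\ d+1 .
\]
Moreover, $SK_1(n,R)$ is not nilpotent for some commutative $k$-algebra $R$.
\end{Cor}

\begin{proof}
The upper bound is Theorem~\ref{BHV}. The ring in Theorem~\ref{main2} has dimension $n^2-1+(r^2-1)m$, and its $SK_1$ has class at least $m+1$. This holds also for $m=0$, since $g$ is not elementary when $[g,h_1]$ is not. Taking $m$ as large as possible gives the lower bound. The union of these rings over all $m$ has each of them as a retract, so its $SK_1$ is not nilpotent.
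\end{proof}

For $k=\mathbb C$ and large $m$, the matrix in Theorem~\ref{main2} is null-homotopic as a continuous map of complex points, by Hopkins' theorem \cite{Hop}. The obstruction to its being elementary is thus purely algebraic.

\end{document}
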